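\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Higher integrability and singular sets]{Higher integrability and the size of the singular set for the incompressible Navier--Stokes equations}
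\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider suitable weak solutions $v$ of the three dimensional Navier--Stokes equations.
Suppose that the scaled local kinetic energy, or only the square of a scaled local momentum, is bounded by $M$.
We prove that $\nabla v$ is locally in $L^{2+\delta}$ for $\delta<cM^{-1/2}$, that every spatial derivative has a corresponding gain, and that the singular set has locally Minkowski dimension at most $1-2cM^{-1/2}$.
The hypothesis covers the class $L^\infty(0,T;\dot B^{-1}_{\infty,\infty})$.
With no hypothesis at all, the same method shows that the singular set has zero parabolic Hausdorff measure for the gauge $r|\log r|^2$.
This improves the gauge $r|\log r|$ of Lei and Ren.

\noindent{\bf keywords:}
Navier--Stokes equations, Higher integrability, Partial regularity, Minkowski dimension, Hausdorff gauge
\end{abstract}

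\maketitle

\section{Introduction}
\label{S1}

Let $\Omega\subset\R^3$ be open and let $0<T<\infty$.
This paper concerns the interior behaviour of suitable weak solutions of
\begin{equation}
\label{E11}
\begin{split}
(\partial_t-\Delta)v+\divg(v\otimes v)+\nabla p&=0,\\
\divg v&=0
\end{split}
\end{equation}
in $\Omega_T=\Omega\times(0,T)$.
No initial or boundary condition is imposed.
To treat the final time together with all other times, we put $v=0$ and $p=0$ for $t\ge T$ and work in
\[\cD=\Omega\times(0,\infty).\]
Thus a statement about compact subsets of $\cD$ holds up to $t=T$.
For $z=(x,t)$ we write
\[Q(z,r)=B(x,r)\times(t-r^2,t+r^2),\]
and $\cS$ stands for the set of points of $\cD$ near which $v$ is unbounded.
Section \ref{S2} collects the remaining definitions.

The partial regularity theory for the weak solutions of Leray \cite{L} was begun by Scheffer \cite{Sch}.
Caffarelli--Kohn--Nirenberg \cite{CKN} showed that $\cS$ has zero one dimensional parabolic Hausdorff measure; see also Lin \cite{Lin} and Ladyzhenskaya--Seregin \cite{LS}.
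Choe--Lewis \cite{CL} replaced the gauge $r$ by $r|\log r|^a$ with $a<3/44$, and Ren--Wang--Wu \cite{RWW} enlarged the range of $a$.
Lei--Ren \cite{LR} reached $a=1$, and noted that a further factor $\log\log|\log r|$ is allowed.
The known bounds for the Minkowski dimension are larger than one.
Wang--Yang \cite{WY} obtained $7/6$, and Lu--Chi--Ren \cite{LCR} recently obtained $15/13$.

More can be said under a scale invariant bound.
The basic quantities are
\[
\cA(z,r)=\esssup_{|s-t|<r^2}\frac1r\int_{B(x,r)}|v(y,s)|^2dy,\qquad
\cE(z,r)=\frac1r\int_{Q(z,r)}|\nabla v|^2 .
\]
The main theorem of Choe--Yang \cite{CY} states that if $\cA\le M$ on all cylinders in $\R^3\times(0,T)$, then $\nabla v$ is locally in $L^{2+\delta}$ for $\delta<\delta_1$, where $\delta_1$ is of order $M^{-5/9}$.
Barker \cite{B} assumed the stronger bound $\norm{v}_{L^\infty(0,T;L^{3,w}(\R^3))}^2\le M$ in the weak Lebesgue space, and obtained a gain of order $M^{-1/2}$ up to the first singular time.
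For the class $L^\infty(0,T;\BMO^{-1})$, Seregin \cite{S08} proved a reverse H\"older inequality, and Burczak--Seregin \cite{BS} obtained $|\nabla v|^2\in L\log L$ locally.
Seregin--Zhou \cite{SZ} showed that in the largest critical class $L^\infty(0,T;\Bes)$ the functionals $\cA$ and $\cE$ are bounded at small scales in terms of the sixth power of the norm.

Our first result gives a gain of order $M^{-1/2}$ in all of these classes, and it is purely local.
Fix once and for all a non-negative radial function $\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and put $\eta_r=r^{-3}\eta(\cdot/r)$.
Convolutions act on the space variable only.

\begin{thm}
\label{T11}
There is an absolute constant $c_0>0$ with the following property.
Let $(v,p)$ be a suitable weak solution in $\Omega_T$, and let $M\ge1$ and $R>0$.
Assume that either
\begin{equation}
\label{E12}
\min\set{\cA(z,r),\cE(z,r)}\le M\quad\text{for all } Q(z,r)\Subset\cD \text{ with } r<R,
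\end{equation}
or, for almost every $t\in(0,T)$,
\begin{equation}
\label{E13}
r^2|(\eta_r*v)(x,t)|^2\le M\quad\text{for all } B(x,r)\Subset\Omega \text{ with } r<R.
\end{equation}
Put $\delta_0=c_0M^{-1/2}$.
Then for every compact $K\subset\cD$, every $0\le\delta<\delta_0$ and every integer $m\ge0$,
\begin{equation}
\label{E14}
\int_K|\nabla^mv|^{\frac{4+2\delta}{m+1}}\,dz<\infty .
\end{equation}
In particular, $v\in L^{4+2\delta}(K)$ and $\nabla v\in L^{2+\delta}(K)$.
\end{thm}

For $m\ge2$ the derivative in \eqref{E14} is the classical one on $\cD\setminus\cS$, which is a set of full measure.
Without a scale invariant bound, the known exponents stop at $4/(m+1)$; see \cite{V,VY}.

Condition \eqref{E13} bounds the local momentum instead of the local kinetic energy, so it allows cancellation.
On $\R^3$ it follows from a bound in $L^\infty(0,T;\Bes)$, with $M$ comparable to $1$ plus the square of the norm.
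Hence it also follows from a bound in $L^\infty(0,T;\BMO^{-1})$ or $L^\infty(0,T;L^{3,w})$.
Compared with \cite{CY}, Theorem \ref{T11} has a weaker hypothesis and, for large $M$, a larger exponent.
Compared with \cite{B}, it has a gain of the same order under a weaker and local hypothesis, and it does not stop at the first singular time.

We turn to the singular set.
For $v\in L^\infty(0,T;L^{3,w}(\R^3))$, Choe and Yang bound its Hausdorff dimension by $1-2\delta_1$ and its Minkowski dimension by $(9-18\delta_1)/(7-6\delta_1)$.
The last number tends to $9/7$ as $M\to\infty$.
In that class, a Minkowski bound below one at the first singular time can be obtained by combining \cite{B} with the estimate of Wang--Wu \cite{WW}.
We prove such a bound under the hypotheses of Theorem \ref{T11}.
We also prove a pointwise version, which applies to the Type I singularities of an arbitrary solution.

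\begin{thm}
\label{T12}
Let $(v,p)$ be a suitable weak solution in $\Omega_T$, let $M\ge1$, and let $\delta_0=c_0M^{-1/2}$.
\begin{enumerate}[\rm (i)]
\item If \eqref{E12} or \eqref{E13} holds, then for every compact $K\subset\cD$
\[\overline{\dim}_{\cM}(\cS\cap K)\le1-2\delta_0 .\]
\item With no further assumption, the set
\[\cS_M=\Big\{z\in\cS:\limsup_{r\to0}\min\set{\cA(z,r),\cE(z,r)}\le M\Big\}\]
is a countable union of sets of parabolic upper Minkowski dimension at most $1-2\delta_0$.
In particular, $\dim_{\cH}(\cS_M)\le1-2\delta_0$.
\end{enumerate}
\end{thm}

The power $M^{-1/2}$ is the relative gain made at each scale.
If $M$ grows like $|\log r|^2$, the sum of these gains over the scales still diverges.
This leads to a theorem on the whole singular set of every suitable weak solution.

\begin{thm}
\label{T13}
For every suitable weak solution in $\Omega_T$,
\[\cH^h(\cS)=0\qquad\text{for}\quad h(r)=r|\log r|^2 .\]
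More generally, let $0<R<1$ and let $g:(0,R]\to[1,\infty)$ be continuous and non-increasing.
Suppose that $h(r)=rg(r)$ is non-decreasing, that $g(r^2)\le\Gamma g(r)$ for some constant $\Gamma$, and that
\begin{equation}
\label{E15}
\int_0^R\frac{dr}{r\sqrt{g(r)}}=\infty .
\end{equation}
Then $\cH^h(\cS)=0$.
\end{thm}

For example, $h(r)=r(|\log r|\log|\log r|)^2$ is admissible.
We do not know whether the order $M^{-1/2}$ or the condition \eqref{E15} is optimal.

The proofs do not use Gehring's lemma.
We first show that the usual $\vep$-regularity functional decays from one scale to the next, up to an error which involves only the fluctuation $v-\eta_r*v$.
At a singular point the decay must fail at a fixed proportion of the scales.
At each such scale, the part of the dissipation carried by frequencies near $1/r$ is at least a fraction of order $M^{-1/2}$ of the total.
By Plancherel's theorem these parts can be summed over all scales.
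We then compare the dissipation with an auxiliary measure.
A counting measure gives Theorems \ref{T11} and \ref{T12}, and a Frostman measure gives Theorem \ref{T13}.

Several ingredients come from earlier work.
The idea of gaining from the summability of the dissipation over scales is due to Choe--Lewis \cite{CL} and Lei--Ren \cite{LR}.
The decay estimate is a variant of those in \cite{CKN,Lin}, and the polynomial bound \eqref{E43} follows Seregin \cite{S06} and Seregin--Zhou \cite{SZ}.
Lemma \ref{T33} is a Littlewood--Paley estimate of the type found in Dorronsoro \cite{D}.
The pointwise argument in Lemma \ref{T34} is the one behind the refined Sobolev inequalities; see Ledoux \cite{Le}.
The passage from covering estimates to integrability of derivatives is modelled on Cheeger--Naber \cite{CN}.

\section{Preliminaries}
\label{S2}

We fix the class of solutions and the notions of size used below.

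\begin{defn}[Suitable weak solutions]
A pair $(v,p)$ is a suitable weak solution in $\Omega_T$ if the following hold.
For every ball $B\Subset\Omega$ and every $0<\tau<T$,
\[v\in L^\infty(\tau,T;L^2(B))\cap L^2(\tau,T;H^1(B)),\qquad p\in L^{3/2}(B\times(\tau,T)).\]
The equations \eqref{E11} hold in $\Omega_T$ in the sense of distributions.
For every non-negative $\phi\in C_0^\infty(\cD)$ and almost every $t\in(0,T)$,
\begin{equation}
\label{E21}
\begin{split}
&\int(|v|^2\phi)(x,t)\,dx+2\int_0^t\!\!\int|\nabla v|^2\phi\,dz\\
&\qquad\le\int_0^t\!\!\int\Big(|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2p)\,v\cdot\nabla\phi\Big)dz .
\end{split}
\end{equation}
\end{defn}

\begin{defn}[Singular points]
The set $\cS$ consists of the points $z\in\cD$ such that $v$, extended by zero for $t\ge T$, is essentially unbounded on every $Q(z,r)\subset\cD$.
It is relatively closed in $\cD$.
\end{defn}

The cylinders $Q(z,r)$ are the open balls of the parabolic metric
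\[d\big((x,t),(y,s)\big)=\max\big\{|x-y|,|t-s|^{1/2}\big\}.\]
Distances and neighbourhoods in space-time always refer to $d$.

\begin{defn}[Parabolic Hausdorff measures]
For a non-decreasing function $h$ with $h(0+)=0$, let
\[\cH^h(S)=\lim_{\rho\to0}\inf\Big\{\sum_jh(\rho_j):S\subset\bigcup_jQ(z_j,\rho_j),\ \rho_j\le\rho\Big\}.\]
The number $\dim_{\cH}(S)$ is the infimum of those $\alpha>0$ for which $\cH^h(S)=0$ with $h(r)=r^\alpha$.
\end{defn}

\begin{defn}[The parabolic upper Minkowski dimension]
For a bounded set $S$, write $\cN(S;r)$ for the least size of a cover of $S$ by cylinders of radius $r$, and put
\[\overline{\dim}_{\cM}(S)=\limsup_{r\to0}\frac{\log\cN(S;r)}{-\log r}.\]
\end{defn}

One always has $\dim_{\cH}(S)\le\overline{\dim}_{\cM}(S)$.

\begin{defn}[The critical Besov space]
With $\Delta_j$ the homogeneous Littlewood--Paley projections on $\R^3$, let $\norm{f}_{\Bes}=\sup_{j\in\mathbb Z}2^{-j}\norm{\Delta_jf}_{L^\infty}$.
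\end{defn}

For $f\in L^2(\R^3)$ we have
\[\norm{\eta_r*f}_{L^\infty}\le C\sum_{j\in\mathbb Z}\min\set{1,(2^jr)^{-2}}\norm{\Delta_jf}_{L^\infty}\le Cr^{-1}\norm{f}_{\Bes}.\]
This is why \eqref{E13} covers the class $L^\infty(0,T;\Bes)$.
Besov spaces play no other role in the paper.

\begin{nota}
\begin{itemize}
\item $|S|$ is the Lebesgue measure of $S$, and $(f)_B$ is the mean of $f$ over a ball $B$.
\item $\mu$ is the dissipation measure, $d\mu=|\nabla v|^2dz$.
\item $\Phi(z,r)=r^{-2}\int_{Q(z,r)}\big(|v|^3+|p|^{3/2}\big)$.
\item A constant is called absolute if it depends at most on $\eta$. The letters $c$ and $C$ denote positive absolute constants, and $X\lesssim Y$ means $X\le CY$.
\end{itemize}
\end{nota}

\section{Auxiliary lemmas}
\label{S3}

Throughout this section $(v,p)$ is an arbitrary suitable weak solution.
The first lemma restates two standard facts for centred cylinders.

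\begin{lem}
\label{T31}
There are constants $\vep_*\in(0,1)$ and $C_m$, $m\ge0$, independent of the solution, such that the following holds whenever $Q(z,8r)\Subset\cD$.
First,
\begin{equation}
\label{E31}
\cA(z,4r)+\cE(z,4r)\lesssim1+\Phi(z,8r).
\end{equation}
Second, if $\Phi(z,8r)\le\vep_*$, then for all $m\ge0$
\begin{equation}
\label{E32}
|\nabla^mv|\le C_mr^{-m-1}\quad\text{a.e. in }Q(z,r).
\end{equation}
\end{lem}

\begin{proof}
Take in \eqref{E21} a standard cutoff function for the pair $Q(z,4r)\subset Q(z,8r)$.
By H\"older's inequality the left side of \eqref{E31} is at most $C\Phi(z,8r)^{2/3}+C\Phi(z,8r)$, which gives \eqref{E31}.

For $z'=(x,t')$ let $Q^-(z',\rho)=B(x,\rho)\times(t'-\rho^2,t')$.
The $\vep$-regularity theorem (\cite{CKN,Lin}; see \cite[Lemma 2.2]{ESS} for the derivatives) provides $\vep_0>0$ with the following property.
If a suitable weak solution in $Q^-(z',\rho)$ satisfies $\rho^{-2}\int_{Q^-(z',\rho)}(|v|^3+|p|^{3/2})<\vep_0$, then $\nabla^mv$ is continuous and bounded by $C_m\rho^{-m-1}$ in $Q^-(z',\rho/2)$.
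If $t-r^2\ge T$, then \eqref{E32} is trivial.
Otherwise take $t'=\min\set{T,t+r^2}$ and $\rho=4r$.
Then
\[Q^-(z',4r)\subset Q(z,8r)\cap\Omega_T,\qquad Q(z,r)\cap\Omega_T\subset Q^-(z',2r),\]
so \eqref{E32} holds as soon as $4\vep_*<\vep_0$.
\end{proof}

The point of the next lemma is the form of the error term.
It involves only $v-\eta_r*v$, which vanishes when $v$ is affine in $x$.

\begin{lem}
\label{T32}
There is an absolute constant $\theta\in(0,1/32]$ such that for all $Q(z,8r)\Subset\cD$
\[\Phi(z,8\theta r)\le\frac14\Phi(z,8r)+\frac{C}{r^2}\int_{Q(z,r)}|v-\eta_r*v|^3 .\]
\end{lem}

\begin{proof}
By scaling we may take $r=1$.
Write $B_\rho=B(x,\rho)$ and let $0<\theta\le1/32$.
The implied constants in this proof do not depend on $\theta$.
For almost every time we have $-\Delta p=\partial_i\partial_j(v_iv_j)$ in $B_8$.
Fix such a time and put
\[u=\eta*v,\qquad w=v-u,\qquad a=\norm{v}_{L^3(B_2)},\qquad e=\norm{w}_{L^3(B_1)}.\]
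Then $\norm{u}_{C^2(B_1)}+e\lesssim a$.
Choose $\psi\in C_0^\infty(B_1)$ with $\psi=1$ on $B_{1/2}$, and split $p=p_1+p_2+p_3$, where
\[p_1=(-\Delta)^{-1}\partial_i\partial_j\big(\psi(w_iv_j+u_iw_j)\big),\qquad
p_2=(-\Delta)^{-1}\partial_i\partial_j(\psi u_iu_j).\]
The Calder\'on--Zygmund theorem gives $\norm{p_1}_{L^{3/2}}\lesssim ae\lesssim a^2$.
The function $p_2$ is the Newtonian potential of a function which is supported in $B_1$ and bounded by $Ca^2$.
So $\norm{p_2}_{L^\infty}\lesssim a^2$.
Since $v_iv_j=w_iv_j+u_iw_j+u_iu_j$, the function $p_3$ is harmonic in $B_{1/2}$, and
\[\norm{p_3}_{L^\infty(B_{1/4})}\lesssim\norm{p_3}_{L^{3/2}(B_{1/2})}\lesssim\norm{p}_{L^{3/2}(B_2)}+a^2 .\]
As $8\theta\le1/4$, these bounds and Young's inequality yield
\begin{align*}
\int_{B_{8\theta}}\big(|v|^3+|p|^{3/2}\big)dy
&\lesssim\theta^3\int_{B_2}\big(|v|^3+|p|^{3/2}\big)dy+e^3+(ae)^{3/2}\\
&\lesssim\theta^3\int_{B_2}\big(|v|^3+|p|^{3/2}\big)dy+\theta^{-3}e^3 .
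\end{align*}
Integrate over the times $|s-t|<(8\theta)^2$ and divide by $(8\theta)^2$.
This gives
\[\Phi(z,8\theta)\lesssim\theta\,\Phi(z,8)+\theta^{-5}\int_{Q(z,1)}|w|^3,\]
and it remains to fix $\theta$ small enough.
\end{proof}

From now on $\theta$ is this constant.
Let $K\subset\cD$ be compact.
Choose $0<r_0\le1/8$ so small that the closed $8r_0$-neighbourhood $K^*$ of $K$ lies in $\cD$, and put
\[r_k=\theta^kr_0,\qquad\Lambda=1+(8r_0)^{-2}\int_{K^*}\big(|v|^3+|p|^{3/2}\big).\]

\begin{defn}
For $k\ge0$ define, on the $2r_0$-neighbourhood of $K$,
\[w_k=v-\eta_{r_k}*v,\qquad d_k=r_k^{-2}|w_k|^2,\qquad b_k=\sum_{j\ge k}(r_j/r_k)^{1/4}d_j .\]
For $z\in K$ define
\begin{gather*}
A_k(z)=\cA(z,4r_k),\qquad E_k(z)=\cE(z,4r_k),\qquad\Phi_k(z)=\Phi(z,8r_k),\\
W_k(z)=\frac1{r_k^2}\int_{Q(z,r_k)}|w_k|^3,\qquad\beta_k(z)=\frac1{r_k}\int_{Q(z,2r_k)}b_k .
\end{gather*}
\end{defn}

We often omit the point $z$.
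Lemmas \ref{T31} and \ref{T32} and the definition of $\Phi$ give
\begin{gather}
\label{E33}
A_k+E_k\lesssim1+\Phi_k,\qquad\Phi_{k+1}\le\tfrac14\Phi_k+CW_k,\\
\label{E34}
\Phi_{k+1}\le\theta^{-2}\Phi_k,\qquad\Phi_k\le\theta^{-2k}\Lambda .
\end{gather}

One may think of $b_k$ as the dissipation density at frequency $1/r_k$.
These densities are summable in $k$.

\begin{lem}
\label{T33}
For $z\in K$ and $k\ge0$,
\[\sum_{j\ge k}\int_{Q(z,2r_k)}b_j\lesssim\sum_{j\ge k}\int_{Q(z,2r_k)}d_j\lesssim\mu\big(Q(z,4r_k)\big).\]
\end{lem}

\begin{proof}
The first inequality follows by summing a geometric series.
For the second, fix a time and let $B=B(x,4r_k)$.
Take $\psi\in C_0^\infty(B)$ with $0\le\psi\le1$, $\psi=1$ on $B(x,3r_k)$ and $|\nabla\psi|\lesssim1/r_k$.
By the Poincar\'e inequality, $f=\psi(v-(v)_B)$ satisfies $\norm{\nabla f}_{L^2(\R^3)}\lesssim\norm{\nabla v}_{L^2(B)}$.
For $j\ge k$ we have $w_j=f-\eta_{r_j}*f$ on $B(x,2r_k)$.
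Since $\eta$ is even and has integral one, $|1-\hat\eta(\xi)|\lesssim\min\set{1,|\xi|^2}$.
Therefore
\[\sum_{j\ge k}r_j^{-2}|1-\hat\eta(r_j\xi)|^2\lesssim|\xi|^2\sum_{j\ge k}\min\set{(r_j|\xi|)^2,(r_j|\xi|)^{-2}}\lesssim|\xi|^2 .\]
Plancherel's theorem gives $\sum_{j\ge k}\int_{B(x,2r_k)}d_j\,dy\lesssim\int_B|\nabla v|^2dy$, and we integrate this in time.
\end{proof}

Next we estimate the error $W_k$.
We shall refer to the following local form of \eqref{E13}, in which $N$ is a positive number:
\begin{equation}
\label{E35}
r_j|\eta_{r_j}*v|\le N\quad\text{a.e. in }Q(z,r_k),\text{ for all }j\ge k.
\end{equation}

\begin{lem}
\label{T34}
For $z\in K$ and $k\ge0$,
\begin{equation}
\label{E36}
W_k\lesssim A_k^{1/2}\beta_k,\qquad W_k\lesssim(A_kE_k)^{3/4}.
\end{equation}
If \eqref{E35} holds, then also
\begin{equation}
\label{E37}
W_k\lesssim N\beta_k,\qquad W_k\lesssim(N^2E_k)^{3/4}.
\end{equation}
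\end{lem}

\begin{proof}
Let $B=B(x,r_k)$ and $B'=B(x,2r_k)$.
For almost every time $s$ with $|s-t|<r_k^2$,
\begin{equation}
\label{E38}
\norm{w_k}_{L^2(B)}\le2\norm{v}_{L^2(B')}\lesssim(r_kA_k)^{1/2}.
\end{equation}
Since $w_j\to0$ in $L^2(B)$, we have $w_k=\sum_{j\ge k}(w_j-w_{j+1})$ in $L^2(B)$.
Convolutions commute, so
\[w_j-w_{j+1}=\eta_{r_{j+1}}*w_j-\eta_{r_j}*w_{j+1}\quad\text{on }B.\]
We use Young's convolution inequality with $\norm{\eta_\rho}_{L^{4/3}}\lesssim\rho^{-3/4}$, and then the Cauchy--Schwarz inequality:
\[\norm{w_k}_{L^4(B)}\lesssim\sum_{j\ge k}r_j^{-3/4}\norm{w_j}_{L^2(B')}
=\sum_{j\ge k}r_j^{1/4}\Big(\int_{B'}d_j\,dy\Big)^{1/2}
\lesssim r_k^{1/4}\Big(\int_{B'}b_k\,dy\Big)^{1/2}.\]
Together with \eqref{E38} this gives
\[\int_B|w_k|^3dy\le\norm{w_k}_{L^2(B)}\norm{w_k}_{L^4(B)}^2\lesssim A_k^{1/2}r_k\int_{B'}b_k\,dy .\]
Integration in time proves the first estimate in \eqref{E36}.

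By the Sobolev--Poincar\'e inequality, $\norm{w_k}_{L^6(B)}\le2\norm{v-(v)_{B'}}_{L^6(B')}\lesssim\norm{\nabla v}_{L^2(B')}$.
Hence
\[\int_B|w_k|^3dy\le\norm{w_k}_{L^2(B)}^{3/2}\norm{w_k}_{L^6(B)}^{3/2}\lesssim(r_kA_k)^{3/4}\norm{\nabla v}_{L^2(B')}^{3/2},\]
and H\"older's inequality in time proves the second estimate in \eqref{E36}.

Now assume \eqref{E35}.
We claim that at almost every point of $Q(z,r_k)$ there is an index $j\ge k$ with
\begin{equation}
\label{E39}
|w_k|\le2|w_j|\quad\text{and}\quad|w_k|\le4N/(\theta r_j).
\end{equation}
If $|w_k|\le4N/r_k$, take $j=k$.
Otherwise take the largest $j\ge k$ with $4N/r_j<|w_k|$.
The second inequality in \eqref{E39} then holds by maximality.
The first holds because
\[|w_k-w_j|=|\eta_{r_j}*v-\eta_{r_k}*v|\le2N/r_j<|w_k|/2 .\]
From \eqref{E39} we obtain the pointwise bounds
\[|w_k|^3\lesssim Nr_jd_j\le Nr_kb_k,\qquad|w_k|^4\lesssim N^2d_j\le N^2\sum_{i\ge k}d_i .\]
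The first gives $W_k\lesssim N\beta_k$.
The second and Lemma \ref{T33} give $\int_{Q(z,r_k)}|w_k|^4\lesssim N^2r_kE_k$.
H\"older's inequality then yields $W_k\lesssim(N^2E_k)^{3/4}$.
\end{proof}

We now single out the scales at which $\Phi_k$ fails to decay.

\begin{defn}[Active indices]
An index $k\ge0$ is active for $z\in K$ if $\Phi_k(z)>\vep_*$ and $\Phi_{k+1}(z)\ge\frac12\Phi_k(z)$.
\end{defn}

\begin{lem}
\label{T35}
Let $z\in K$, and put $c_1=1/\log_2(2\theta^{-2})$.
\begin{enumerate}[\rm (i)]
\item If $k$ is active for $z$, then
\begin{equation}
\label{E310}
1+A_k+E_k\lesssim W_k\qquad\text{and}\qquad1+E_k^{1/2}\lesssim\beta_k .
\end{equation}
\item Suppose that $\Phi_j(z)>\vep_*$ for $k\le j\le k+l$.
Then the number of active indices among $k,\dots,k+l-1$ is at least
\[c_1\big(l-\log_2(\Phi_k(z)/\vep_*)\big).\]
\end{enumerate}
\end{lem}

\begin{proof}
If $k$ is active, the second inequality in \eqref{E33} gives $\Phi_k\lesssim W_k$.
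Since $\Phi_k>\vep_*$, the first inequality in \eqref{E33} gives $1+A_k+E_k\lesssim\Phi_k\lesssim W_k$.
By \eqref{E36} we now have $W_k\lesssim W_k^{1/2}\beta_k$.
As $0<W_k<\infty$, it follows that $W_k^{1/2}\lesssim\beta_k$.
This proves (i).

For (ii), let $a$ be the number of active indices in the given range.
At an active index we use $\Phi_{j+1}\le\theta^{-2}\Phi_j$, and at the others $\Phi_{j+1}<\Phi_j/2$.
Thus
\[\vep_*<\Phi_{k+l}\le\theta^{-2a}2^{-(l-a)}\Phi_k,\]
and we take logarithms.
\end{proof}

The last lemma turns information at single points into a lower bound for the dissipation.
Let $\sigma$ be a non-zero finite Borel measure whose support $F$ is contained in $K$.
For each $r>0$ the function $z\mapsto\sigma(Q(z,r))$ is lower semicontinuous, and it is positive on $F$.
Define
\begin{equation}
\label{E311}
\lambda_k=\inf_{z\in F}\frac{\mu(Q(z,4r_k))}{\sigma(Q(z,r_k))}=\inf_{z\in F}\frac{4r_kE_k(z)}{\sigma(Q(z,r_k))}\in[0,\infty).
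\end{equation}

\begin{lem}
\label{T36}
For every $k\ge0$,
\begin{equation}
\label{E312}
\lambda_k\,\sigma(F)\lesssim\mu(K^*)
\end{equation}
and
\begin{equation}
\label{E313}
\lambda_k\gtrsim\inf_{z\in F}\sum_{j>k}\frac{r_j\beta_j(z)}{\sigma(Q(z,r_j))}.
\end{equation}
The implied constants do not depend on $\sigma$.
\end{lem}

\begin{proof}
Any cylinder $Q(\zeta,4r)$ is covered by an absolute number of cylinders $Q_i$ of radius $r/2$.
If $z\in Q_i$, then $Q_i\subset Q(z,r)$.
So the integral of $1/\sigma(Q(z,r))$ over $Q_i$ with respect to $\sigma$ is at most $1$, and
\[\int_{Q(\zeta,4r)}\frac{d\sigma(z)}{\sigma(Q(z,r))}\lesssim1 .\]
Let $f\ge0$ be measurable, let $U\subset F$ be a Borel set, and let $0<\rho\le4r$.
Write $U_\rho=\bigcup_{z\in U}Q(z,\rho)$.
Tonelli's theorem and the last estimate give
\begin{equation}
\label{E314}
\int_U\Big(\int_{Q(z,\rho)}f\Big)\frac{d\sigma(z)}{\sigma(Q(z,r))}\lesssim\int_{U_\rho}f .
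\end{equation}
The choice $f=|\nabla v|^2$, $U=F$, $r=r_k$, $\rho=4r_k$ proves \eqref{E312}.

Let $I$ be the infimum in \eqref{E313}.
Fix $z_0\in F$ and put $U=F\cap Q(z_0,r_k)$.
For $j>k$ we have $U_{2r_j}\subset Q(z_0,2r_k)$.
Apply \eqref{E314} with $f=b_j$, $r=r_j$, $\rho=2r_j$, sum over $j>k$, and use Lemma \ref{T33}:
\[I\,\sigma(Q(z_0,r_k))\le\sum_{j>k}\int_U\frac{r_j\beta_j(z)}{\sigma(Q(z,r_j))}\,d\sigma(z)
\lesssim\sum_{j>k}\int_{Q(z_0,2r_k)}b_j\lesssim\mu(Q(z_0,4r_k)).\]
Since $z_0\in F$ was arbitrary, \eqref{E313} follows.
\end{proof}

\section{Proof of Theorem \ref{T11}}
\label{S4}

We keep the setting of Section \ref{S3}.
The main step is a count of the points at which $\vep$-regularity has not applied down to the scale $r_n$.

\begin{defn}
Let $N\ge2$ and $0\le k_1\le n$.
The set $Z_n(N,k_1)$ consists of the points $z\in K$ with the following two properties for each $k_1\le k\le n$:
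\begin{itemize}
\item $\Phi_k(z)>\vep_*$;
\item $\min\set{A_k(z),E_k(z)}\le N^2$, or \eqref{E35} holds.
\end{itemize}
\end{defn}

\begin{lem}
\label{T41}
There are absolute constants $c_2\in(0,1]$ and $C$ such that
\begin{equation}
\label{E41}
\cN\big(Z_n(N,k_1);r_n\big)\le C_KN^{C}\,r_n^{-1+c_2/N}.
\end{equation}
The constant $C_K$ depends only on $K$, $r_0$, $k_1$, $\Lambda$ and $\mu(K^*)$.
In particular, it does not depend on $N$ or $n$.
\end{lem}

\begin{proof}
Write $Z=Z_n(N,k_1)$, which we may assume to be non-empty.
Let $F\subset Z$ be a maximal set of points with mutual distances at least $r_n$.
The cylinders $Q(z,r_n)$, $z\in F$, cover $Z$, so it suffices to estimate the cardinality $\#F$.
The cylinders $Q(z,r_n/2)$, $z\in F$, are disjoint.
Comparing volumes, we get
\begin{equation}
\label{E42}
\#F\lesssim|K^*|r_n^{-5},\qquad\#\big(F\cap Q(z,r_j)\big)\lesssim(r_j/r_n)^5\quad(j\le n).
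\end{equation}
Let $\sigma$ be the counting measure on $F$, and define $\lambda_k$ by \eqref{E311}.

\begin{enumerate}[\bf{Step} 1)]
\item
We show that active indices occur in every block of length about $\log N$.
Let $z\in Z$ and $k_1\le k\le n$.
By Lemma \ref{T34} and \eqref{E33},
\[W_k\lesssim N^{3/2}(A_k+E_k)^{3/4}\lesssim N^{3/2}(1+\Phi_k)^{3/4}.\]
So \eqref{E33} and Young's inequality give $\Phi_{k+1}\le\frac12\Phi_k+CN^6$.
Let $k_0\ge k_1$ be the least integer with $2^{k_1-k_0}\theta^{-2k_1}\Lambda\le1$.
It does not depend on $N$ or $n$.
Iterating and using \eqref{E34}, we find an absolute constant $C'\ge1$ with
\begin{equation}
\label{E43}
\Phi_k(z)\le C'N^6\qquad(z\in Z,\ k_0\le k\le n).
\end{equation}
Put $\ell=\lceil2\log_2(C'N^6/\vep_*)\rceil$.
Since $N\ge2$, we have $\ell\lesssim\log N$ and $\theta^{-5\ell}\le N^C$.

If $n\le k_0+\ell$, the first bound in \eqref{E42} gives $\#F\le C_KN^C$, which implies \eqref{E41}.
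So we assume from now on that
\[n':=n-\ell-1\ge k_0 .\]
Let $z\in Z$.
By \eqref{E43} and Lemma \ref{T35}(ii), every block of $l\ge\ell$ consecutive integers in $[k_0,n-1]$ contains at least $c_1l/2$ indices which are active for $z$.

\item
We claim that if $z\in Z$ and $j\in[k_0,n-1]$ is active for $z$, then
\begin{equation}
\label{E44}
E_j(z)\lesssim N\beta_j(z).
\end{equation}
If $A_j\le N^2$, or if \eqref{E35} holds at the index $j$, then \eqref{E310} and Lemma \ref{T34} give $E_j\lesssim W_j\lesssim N\beta_j$.
In the remaining case $E_j\le N^2$, and \eqref{E310} gives $E_j\le NE_j^{1/2}\lesssim N\beta_j$.

\item
We show that $\lambda_k$ doubles when $k$ decreases by about $N$.
Let $L\ge\ell$ be an integer and let $k_0\le k\le n-1-L$.
For each $z\in F$ at least $c_1L/2$ of the indices $j=k+1,\dots,k+L$ are active.
For each of them, \eqref{E44} and \eqref{E311} give
\[\frac{r_j\beta_j(z)}{\sigma(Q(z,r_j))}\gtrsim\frac1N\,\frac{r_jE_j(z)}{\sigma(Q(z,r_j))}\gtrsim\frac{\lambda_j}N .\]
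By \eqref{E313}, $\lambda_k\ge c\,(L/N)\min_{k<j\le k+L}\lambda_j$.
We now fix $L=\lceil C''N\rceil$, where the absolute constant $C''$ is so large that $L\ge\ell$ and $cL/N\ge2$.
Then
\begin{equation}
\label{E45}
\lambda_k\ge2\min_{k<j\le k+L}\lambda_j\qquad(k_0\le k\le n-1-L).
\end{equation}

\item
We need a lower bound at which to stop the iteration.
For each $z\in F$ the block $n-\ell,\dots,n-1$ contains an active index $j$.
For this index $r_j\beta_j(z)\gtrsim r_n$ by \eqref{E310}, and $\sigma(Q(z,r_j))\lesssim\theta^{-5\ell}$ by \eqref{E42}.
Keeping only this term in \eqref{E313}, we get
\begin{equation}
\label{E46}
\lambda_k\gtrsim\theta^{5\ell}r_n\qquad(k\le n').
\end{equation}

\item
Start from $k_0$ and apply \eqref{E45} successively $J=\lfloor(n'-k_0)/L\rfloor$ times.
Each application increases the index by at most $L$.
So every application is legitimate, and the final index is at most $n'$.
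Since $\ell+1\le2L$, we have $J\ge(n-k_0)/L-3$.
Hence \eqref{E46} gives
\[\lambda_{k_0}\gtrsim2^{(n-k_0)/L}\theta^{5\ell}r_n .\]
By \eqref{E312},
\[\#F=\sigma(F)\lesssim\mu(K^*)\,N^C\,r_n^{-1}\,2^{-(n-k_0)/L}.\]
Since $L\lesssim N$, there is an absolute $c_2\in(0,1]$ with $2^{-1/L}\le\theta^{c_2/N}$.
Then
\[2^{-(n-k_0)/L}\le(r_n/r_{k_0})^{c_2/N}\le r_{k_0}^{-1}r_n^{c_2/N},\]
and \eqref{E41} follows.\qedhere
\end{enumerate}
\end{proof}

We now deduce Theorem \ref{T11}.
Put
\begin{equation}
\label{E47}
c_0=c_2/4,\qquad N=2M^{1/2},\qquad\text{so that}\quad c_2/N=2\delta_0 .
\end{equation}
Given $K$, choose $r_0$ as in Section \ref{S3} with $4r_0<R$.
Under \eqref{E12} or \eqref{E13}, the second property in the definition of $Z_n(N,0)$ holds for all $z\in K$ and all $k\ge0$.
Thus
\begin{equation}
\label{E48}
Z_n:=Z_n(N,0)=\set{z\in K:\Phi_k(z)>\vep_*\text{ for }0\le k\le n}.
\end{equation}
These are decreasing Borel sets, because each $\Phi_k$ is continuous.
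By Lemma \ref{T41},
\[|Z_n|\lesssim C_KN^Cr_n^{4+2\delta_0}.\]
In particular, $\bigcap_nZ_n$ is a null set.

If $z\in K\setminus Z_n$, then $\Phi_k(z)\le\vep_*$ for some $k\le n$.
By \eqref{E32}, the bound $|\nabla^mv|\le C_mr_n^{-m-1}$ holds almost everywhere in a neighbourhood of $z$.
Countably many such neighbourhoods cover $K\setminus Z_n$, so this bound holds almost everywhere in $K\setminus Z_n$.
Let $q=(4+2\delta)/(m+1)$.
Splitting $K$ into $K\setminus Z_0$, the sets $Z_n\setminus Z_{n+1}$, and a null set, we obtain
\begin{align*}
C_m^{-q}\int_K|\nabla^mv|^qdz
&\le|K|\,r_0^{-4-2\delta}+\sum_{n\ge0}|Z_n|\,r_{n+1}^{-4-2\delta}\\
&\lesssim|K|\,r_0^{-4-2\delta}+C_KN^C\sum_{n\ge0}r_n^{2(\delta_0-\delta)} .
\end{align*}
The series converges because $\delta<\delta_0$.
Theorem \ref{T11} is proved.

\begin{rem}
Suppose in addition that $\Omega=\R^3$, that $v$ is in the global energy class, and that $p\in L^{3/2}(\Omega_T)$.
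Then $|v|^3+|p|^{3/2}$ is integrable over $\Omega_T$.
By Lemma \ref{T31}, for each $\tau>0$ the gradient $\nabla v$ is bounded where $t>\tau$ and $|x|$ is large.
So Theorem \ref{T11} gives $\nabla v\in L^{2+\delta}(\R^3\times(\tau,T))$.
\end{rem}

\begin{rem}
Some gain survives under a supercritical bound.
Suppose that \eqref{E12} holds with $M$ replaced by $|\log r|^a$, where $0<a<2$.
For each $n$ apply Lemma \ref{T41} with $k_1=0$ and $N=2+|\log r_n|^{a/2}$.
For large $n$, the set on the right of \eqref{E48} then has measure at most $r_n^4\exp(-c|\log r_n|^{1-a/2})$.
The summation above shows that \eqref{E14} holds with $\delta=0$, and that
\[|\nabla v|^2\exp\Big(c'\big(\log(2+|\nabla v|)\big)^{1-a/2}\Big)\in L^1(K)\]
for a sufficiently small $c'>0$.
\end{rem}

\section{Proof of Theorem \ref{T12}}
\label{S5}

Let $K\subset\cD$ be compact, choose $r_0$ as in Section \ref{S3}, and let $N$ be as in \eqref{E47}.
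For $k_1\ge0$ put
\[Y(k_1)=\bigcap_{n\ge k_1}Z_n(N,k_1).\]
If $n>k_1$ and $r_n\le r<r_{n-1}$, then Lemma \ref{T41} gives
\[\cN(Y(k_1);r)\le C_KN^Cr_n^{-1+2\delta_0}\le C_KN^C(\theta r)^{-1+2\delta_0}.\]
Therefore
\begin{equation}
\label{E51}
\overline{\dim}_{\cM}\big(Y(k_1)\big)\le1-2\delta_0 .
\end{equation}
By Lemma \ref{T31}, every $z\in\cS\cap K$ satisfies $\Phi_k(z)>\vep_*$ for all $k\ge0$.

For part (i) we choose $r_0$ with $4r_0<R$.
Then \eqref{E48} shows that $\cS\cap K\subset Y(0)$, and \eqref{E51} gives the assertion.

For part (ii), let $z\in\cS_M\cap K$.
Since $M<N^2$, there is an index $k_1$ such that $\min\set{A_k(z),E_k(z)}\le N^2$ for all $k\ge k_1$.
So $z\in Y(k_1)$, and
\[\cS_M\cap K\subset\bigcup_{k_1\ge0}Y(k_1).\]
The domain $\cD$ is a countable union of compact sets, so \eqref{E51} gives the first assertion of (ii).
The second follows because the Hausdorff dimension is countably stable.
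Theorem \ref{T12} is proved.

\section{Proof of Theorem \ref{T13}}
\label{S6}

The function $g(r)=|\log r|^2$ satisfies the hypotheses on $(0,e^{-2}]$, so it suffices to prove the general statement.
The condition $g(r^2)\le\Gamma g(r)$ forces $g$ to grow at most like a power of $|\log r|$, so $h(0+)=0$.
Also $h(2r)\le2h(r)$, since $g$ is non-increasing.

We use Frostman's lemma in the following form.
See Howroyd \cite{H} for general gauges in compact metric spaces.
The classical construction in \cite[Theorem 8.8]{M} also applies, with the dyadic cubes replaced by dyadic boxes of side $2^{-n}$ in space and $4^{-n}$ in time.

\begin{lem}
\label{T61}
Let $h$ be continuous, positive and non-decreasing on $(0,R]$, with $h(0+)=0$ and $h(2r)\le2h(r)$.
If $K$ is compact and $\cH^h(K)>0$, then there is a non-zero finite Borel measure $\sigma$, supported in $K$, such that $\sigma(Q(z,r))\le h(r)$ for all $z$ and all $0<r\le R$.
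\end{lem}

Suppose that $\cH^h(\cS)>0$.
As $\cS$ is a countable union of compact sets, there is a compact $K\subset\cS$ with $\cH^h(K)>0$.
Let $\sigma$ be the measure given by Lemma \ref{T61}, and let $F$ be its support.
We use the setting of Section \ref{S3} with $r_0\le R$, and define $\lambda_k$ by \eqref{E311}.
We shall show that the integral in \eqref{E15} is finite.

\begin{enumerate}[\bf{Step} 1)]
\item
We first locate active indices without any scale invariant bound.
Let $z\in F$.
Since $z$ is singular, $\Phi_j(z)>\vep_*$ for all $j$.
Fix an absolute constant $P$ which is a power of two and satisfies
\[P\ge2+4\log_2(1/\theta)+1/c_1 .\]
Let $k\ge\max\set{1,\log_2(\Lambda/\vep_*)}$.
By \eqref{E34},
\[\log_2(\Phi_{k+1}(z)/\vep_*)\le k+4k\log_2(1/\theta).\]
So Lemma \ref{T35}(ii), with $l=(P-1)k$, shows that at least $k$ of the indices $k+1,\dots,Pk$ are active for $z$.
Hence there is $m_0$ such that, for all $i\ge m_0$ and all $z\in F$, the interval $(P^i,P^{i+1}]$ contains at least $P^i$ indices which are active for $z$.

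\item
We derive a recursive inequality.
For $m\ge m_0$ put
\[G_m=g\big(r_{P^{m+1}}\big),\qquad\alpha_m=P^mG_m^{-1/2},\qquad\omega_m=\min_{0\le k\le P^m}\lambda_k .\]
Let $i\ge m_0$ and $z\in F$, and let $j\in(P^i,P^{i+1}]$ be active for $z$.
Write $\sigma_j=\sigma(Q(z,r_j))$.
Then $\sigma_j\le r_jg(r_j)\le r_jG_i$, and $4r_jE_j(z)/\sigma_j\ge\lambda_j\ge\omega_{i+1}$.
By \eqref{E310},
\[\frac{r_j\beta_j(z)}{\sigma_j}\gtrsim\frac{r_j}{\sigma_j}+\Big(\frac{r_j}{\sigma_j}\Big)^{1/2}\Big(\frac{r_jE_j(z)}{\sigma_j}\Big)^{1/2}
\gtrsim G_i^{-1}+G_i^{-1/2}\omega_{i+1}^{1/2}.\]
If $k\le P^m$, the sum in \eqref{E313} contains all the intervals $(P^i,P^{i+1}]$ with $i\ge m$.
Using Step 1 and the identity $P^iG_i^{-1}=P^{-i}\alpha_i^2$, we conclude that
\begin{equation}
\label{E61}
\omega_m\ge c\sum_{i\ge m}\big(P^{-i}\alpha_i^2+\alpha_i\,\omega_{i+1}^{1/2}\big)\qquad(m\ge m_0).
\end{equation}

\item
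We bound $\omega_m$ from below.
Since $r_0\le1$, we have $r_{Pk}\ge r_k^P$.
Hence $g(r_{Pk})\le g(r_k^P)\le\Gamma_1g(r_k)$, where $\Gamma_1=\Gamma^{\log_2P}$.
In particular,
\begin{equation}
\label{E62}
\alpha_{m+1}\ge\Gamma_1^{-1/2}\alpha_m .
\end{equation}
Put $u_m=\omega_m/\alpha_m^2$.
The term $i=m$ of \eqref{E61}, together with \eqref{E62}, gives
\[u_m\ge cP^{-m},\qquad u_m\ge\kappa\,u_{m+1}^{1/2}\qquad(m\ge m_0),\]
where $\kappa\in(0,1]$ depends only on $\Gamma$.
Iterate the second inequality $l$ times and then use the first:
\[u_m\ge\kappa^2\,u_{m+l}^{2^{-l}}\ge\kappa^2\big(cP^{-m-l}\big)^{2^{-l}}.\]
Letting $l\to\infty$, we obtain
\begin{equation}
\label{E63}
\omega_m\ge\kappa^2\alpha_m^2\qquad(m\ge m_0).
\end{equation}

\item
We show that the numbers $\alpha_m$ are summable.
Put
\[y_m=\sum_{i\ge m}\alpha_i\,\omega_{i+1}^{1/2}.\]
By \eqref{E61}, $cy_m\le\omega_m<\infty$ for $m\ge m_0$.
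Thus $\omega_{m+1}\ge cy_{m+1}$, while \eqref{E62} and \eqref{E63} give $\omega_{m+1}\ge\kappa^2\Gamma_1^{-1}\alpha_m^2$.
So there is $\gamma>0$, independent of $m$, with
\[\omega_{m+1}^{1/2}\ge2\gamma\,y_{m+1}^{1/2}+\gamma^2\alpha_m .\]
It follows that
\[y_m=y_{m+1}+\alpha_m\,\omega_{m+1}^{1/2}\ge\big(y_{m+1}^{1/2}+\gamma\alpha_m\big)^2,\]
that is, $\gamma\alpha_m\le y_m^{1/2}-y_{m+1}^{1/2}$.
Summing over $m$, we get
\begin{equation}
\label{E64}
\sum_{m\ge m_0}\alpha_m\le\gamma^{-1}y_{m_0}^{1/2}<\infty .
\end{equation}

\item
On the interval $r_{P^{m+2}}\le r\le r_{P^{m+1}}$ we have $g(r)\ge G_m$.
Hence
\[\int_{r_{P^{m+2}}}^{r_{P^{m+1}}}\frac{dr}{r\sqrt{g(r)}}\le P^{m+2}\log(1/\theta)\,G_m^{-1/2}=P^2\log(1/\theta)\,\alpha_m .\]
By \eqref{E64}, the sum of these integrals over $m\ge m_0$ is finite.
This contradicts \eqref{E15}.
\end{enumerate}

Therefore $\cH^h(\cS)=0$, and Theorem \ref{T13} is proved.

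\begin{thebibliography}{99}

\bibitem{B} T. Barker, \emph{Higher integrability and the number of singular points for the Navier--Stokes equations with a scale-invariant bound}, arXiv:2111.14776.

\bibitem{BS} J. Burczak and G. Seregin, \emph{$L\log L$-integrability of the velocity gradient for Stokes system with drifts in $L_\infty(BMO^{-1})$}, arXiv:1707.01986.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013), 321--339.

\bibitem{CL} H. J. Choe and J. L. Lewis, \emph{On the singular set in the Navier--Stokes equations}, J. Funct. Anal. 175 (2000), 348--369.

\bibitem{CY} H. J. Choe and M. Yang, \emph{Local kinetic energy and singularities of the incompressible Navier--Stokes equations}, arXiv:1705.04561.

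\bibitem{D} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{$L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{H} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. 70 (1995), 581--604.

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin, \emph{On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations}, J. Math. Fluid Mech. 1 (1999), 356--387.

\bibitem{Le} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LR} Z. Lei and X. Ren, \emph{Quantitative partial regularity of the Navier--Stokes equations and applications}, Adv. Math. (2024); arXiv:2210.01783.

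\bibitem{L} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{Lin} F. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{LCR} Y. Lu, R. Chi and W. Ren, \emph{An $\varepsilon$-regularity criterion at one scale for 3-D Navier--Stokes equations and improved upper bound on the box dimension of the interior singular set}, arXiv:2610.17569.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{RWW} W. Ren, Y. Wang and G. Wu, \emph{Remarks on the singular set of suitable weak solutions for the three-dimensional Navier--Stokes equations}, J. Math. Anal. Appl. 467 (2018), 807--824.

\bibitem{Sch} V. Scheffer, \emph{Hausdorff measure and the Navier--Stokes equations}, Comm. Math. Phys. 55 (1977), 97--112.

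\bibitem{S06} G. Seregin, \emph{Estimates of suitable weak solutions to the Navier--Stokes equations in critical Morrey spaces}, Zap. Nauchn. Sem. POMI 336 (2006), 199--210.

\bibitem{S08} G. Seregin, \emph{On a reverse H\"older inequality for a class of suitable weak solutions to the Navier--Stokes equations}, Zap. Nauchn. Sem. POMI 362 (2008), 325--336.

\bibitem{SZ} G. Seregin and D. Zhou, \emph{Regularity of solutions to the Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$}, arXiv:1802.03600.

\bibitem{V} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1189--1204.

\bibitem{VY} A. Vasseur and J. Yang, \emph{Second derivatives estimate of suitable solutions to the 3D Navier--Stokes equations}, Arch. Ration. Mech. Anal. 241 (2021), 683--727.

\bibitem{WW} Y. Wang and G. Wu, \emph{Fractal dimension of potential singular points set in the Navier--Stokes equations under supercritical regularity}, arXiv:2208.07046.

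\bibitem{WY} Y. Wang and M. Yang, \emph{Improved bounds for box dimensions of potential singular points to the Navier--Stokes equations}, arXiv:1812.00900.

\end{thebibliography}

\end{document}
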